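\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Proof of a Polylogarithmic Bound for the KLS Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the KLS and thin-shell constants are
$O(\sqrt{\log n})$. It differentiates the expectation of one bounded
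potential along the heat flow, and uses no stochastic calculus.
\end{abstract}

\section{Introduction}

For isotropic log-concave distributions in $\R^n$, the thin-shell constant
$\sigma_n$ controls the fluctuations of the Euclidean norm, and the KLS
constant $\psi_n$ controls how small the boundary of a set can be compared to
its measure. Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that
$\psi_n$ is bounded. Building on \cite{Eldan,LV,Chen} and on the first
polylogarithmic bound of Klartag and Lehec \cite{KL22}, Jambulapati, Lee and
Vempala proved the following.

\begin{thm}[\cite{JLV}]\label{thm:JLV}
$\sigma_n\lesssim\log^{2.2226}n$ and $\psi_n\lesssim\log^{3.2226}n$.\footnote{Here
$n\ge2$, and $a\lesssim b$ means $a\le Cb$ for a universal constant $C$.
Logarithms are natural.}
\end{thm}

Stronger bounds are now known. Klartag \cite{K23} proved
$\psi_n\lesssim\sqrt{\log n}$, Klartag and Lehec \cite{KL25} proved
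$\sigma_n\lesssim1$, Letwin \cite{Letwin} proved $\psi_n\lesssim\log^{1/4}n$,
and the conjecture itself was recently settled in \cite{BKL,SZ,BK}. The aim of
this note is a simpler proof of Theorem~\ref{thm:JLV}. The argument gives
Klartag's bound at no extra cost, so we state it in that form.

\begin{thm}\label{thm:main}
$\sigma_n\le4\psi_n\lesssim\sqrt{\log n}$. In particular,
Theorem~\ref{thm:JLV} holds.
\end{thm}

\subsection{Background}

A density on $\R^n$ is \emph{isotropic} if it has mean $0$ and covariance $I$.
It is \emph{$t$-strongly log-concave} if it equals $e^{-t\|x\|^2/2}$ times a
log-concave function.

\begin{defn}[Constants]
For a log-concave density $p$ on $\R^n$, let
\[
\sigma_p^2=\frac{\var_p(\|x\|^2)}{n},\qquad
\frac1{\psi_p}=\inf_S\frac{\int_{\partial S}p}{\min(p(S),1-p(S))},
\]
where $S$ ranges over open sets with smooth boundary and $0<p(S)<1$. The
suprema over isotropic log-concave $p$ are $\sigma_n$ and $\psi_n$.
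\end{defn}

\begin{defn}[Gaussian tilts]
For $t\ge0$ and $\theta\in\R^n$, let $p_{t,\theta}$ be the density proportional
to $e^{\theta^\top x-t\|x\|^2/2}p(x)$. We write $\av g$ for the average of $g$
under $p_{t,\theta}$, and $a$ and $A$ for the mean and covariance of
$p_{t,\theta}$. All three are functions of $(t,\theta)$. Finally, let
\[
\theta_t=tX+\sqrt t\,G,\qquad X\sim p\text{ and }G\sim N(0,I)\text{ independent.}
\]
\end{defn}

If $p$ is log-concave, then $p_{t,\theta}$ is $t$-strongly log-concave. For
fixed $t$, the random density $p_{t,\theta_t}$ has the same law as the
Lee--Vempala variant of Eldan's stochastic localization at time $t$; see
\cite{KP}. We will not need that process. We abbreviate $A_t=A(t,\theta_t)$.

\subsection{Discussion of Klartag's bound}

The shortest proof of Theorem~\ref{thm:JLV} that we know of is the one in
\cite{K23}; see also the notes \cite{KLnotes}. It has four steps.
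\begin{enumerate}
\item An improved Lichnerowicz inequality for strongly log-concave densities
is obtained from the first eigenfunction of the weighted Laplacian.
\item The estimate $\E\|A_t\|_\op\lesssim1$ for $t\le c/(\psi_n^2\log n)$ is
imported from earlier work. Its proof uses the stochastic differential
equation for $A_t$, a stopping time, and a martingale deviation inequality.
\item The variance of a function under $p$ is compared with its variance under
$p_{t,\theta_t}$, using a Poincar\'e inequality for $\theta_t$.
\item A theorem of E.~Milman, applied to a nearly extremal density, gives
$\psi_n^2\lesssim\psi_n\sqrt{\log n}$.
\end{enumerate}
Most of the machinery is in the second step. Klartag \cite[Section 1]{K23}
raised the problem of replacing its stochastic processes by differentiation
along the heat flow, and the question is repeated in
\cite[after Theorem 41]{KLnotes}.

The later proofs achieve more and need more. The bound in \cite{Letwin} adds a
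Monge--Amp\`ere argument to the scheme above. The proofs of the conjecture
estimate cumulants of all orders and convert them into a spectral gap. Of
these, \cite{BK} is deterministic, but it relies on Letwin's inequality and on
a Hodge decomposition for tensor fields of every order.

\subsection{Our contributions}

\paragraph{One potential.}
We keep the first step and Milman's theorem. The second step, the third step
and the extremal density are all replaced by one pointwise inequality. For a
$1$-Lipschitz function $f$ and an integer $q$ of order $\log n$, put
\[
\Phi=(1+\tr A^q)^{1/q}+\big(\av f-\E_pf\big)^2 .
\]
The first term bounds the covariance of the tilted density, and the second
records how far the mean of $f$ has moved. Both terms have drift at most a
multiple of $qt^{-1/2}\Phi^{3/2}$. Hence $1-\Phi^{-1/2}$, which lies in
$[0,1]$, has drift $\lesssim qt^{-1/2}$ at \emph{every} point $(t,\theta)$.
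There is no bad event to stop at, and Markov's inequality at a single time
finishes the proof (Lemma~\ref{lem:conc}). The same computation gives a
heat-flow proof of the covariance estimate itself
(Appendix~\ref{sec:cov}), although we do not need that estimate.

\paragraph{Borrowed ideas.}
Lemma~\ref{lem:lich} is due to Klartag. We run his computation on compactly
supported test functions, using the duality argument of \cite{CFM}, so that no
eigenfunction is needed. Bounding third moments by a Poincar\'e inequality is
standard, and the use of Lemma~\ref{lem:lich} to control the covariance appears
in \cite{KLnotes}. The potential $\tr A^q$ and bounded concave functions of it
appear in \cite{LV,Chen}, where they are combined with martingale estimates.
Heat-flow descriptions of the tilts are used in \cite{KP,KL22}, and concave
barriers are combined with them in \cite{BK} to bound cumulants. What we add
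is the joint potential $\Phi$, and the observation that a fixed-time
expectation of $1-\Phi^{-1/2}$ is enough.

\subsection{Preliminaries}

Besides Pr\'ekopa's theorem that marginals of log-concave functions are
log-concave, and interior regularity for elliptic equations with smooth
coefficients, we quote only the following two classical results. Both are also
used in \cite{K23}.

\begin{lem}[Cheeger's inequality \cite{Cheeger}]\label{lem:cheeger}
For a log-concave density $p$ and a locally Lipschitz $g\in L^2(p)$, we have
$\var_pg\le4\psi_p^2\,\E_p\|\nabla g\|^2$.
\end{lem}

\begin{lem}[{\cite[Theorem 1.5]{Milman}}]\label{lem:milman}
There is a universal constant $C_0\ge1$ such that every log-concave density $p$
satisfies
\[
\psi_p\le C_0\sup\big\{\E_p|f-\E_pf|:\ f\text{ is $1$-Lipschitz}\big\}.
\]
\end{lem}

For isotropic $p$ the supremum is at most $\sqrt n$. In particular $\psi_p$ is
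finite.

\section{Bounding the third moments}

In this section, $\nu$ is a $t$-strongly log-concave density with $t>0$, mean
$a$ and covariance $A$. Expectations are under $\nu$, and $y=x-a$. We use twice
the following consequence of Cauchy--Schwarz:
\begin{equation}\label{eq:CS}
\|\E[yg]\|^2=\max_{\|v\|=1}\big(\E[(v^\top y)(g-\E g)]\big)^2\le\|A\|_\op\var g .
\end{equation}

\begin{lem}[{\cite[Theorem 1.3]{K23}}]\label{lem:lich}
If $g$ is locally Lipschitz and $\nabla g$ grows at most polynomially, then
\[
\var g\le\sqrt{\|A\|_\op/t}\;\,\E\|\nabla g\|^2 .
\]
\end{lem}

\begin{proof}
By smoothing (Appendix~\ref{sec:deferred}), we may assume $\nu=e^{-V}$ with $V$
smooth on $\R^n$ and $\nabla^2V\succeq tI$. Let $\lambda\in[0,\infty)$ be the
largest number such that $\lambda\var g\le\E\|\nabla g\|^2$ for all locally
Lipschitz $g\in L^2(\nu)$. For $u\in C_c^\infty(\R^n)$, let
$Lu=\Delta u-\nabla V^\top\nabla u$, so that
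$\E[gLu]=-\E[\nabla g^\top\nabla u]$. Since
$\nabla Lu=L\nabla u-\nabla^2V\,\nabla u$, we get Bochner's identity, and then
the definition of $\lambda$, applied to each $\partial_iu$, gives
\[
\E(Lu)^2=\E\|\nabla^2u\|_F^2+\E[\nabla u^\top\nabla^2V\,\nabla u]
\ge(\lambda+t)\,\E\|\nabla u\|^2-\lambda\|\E\nabla u\|^2 .
\]
As $\E\nabla u=-\E[yLu]$, inequality \eqref{eq:CS} shows that
$\|\E\nabla u\|^2\le\|A\|_\op\E(Lu)^2$. Therefore
\[
\big(\E[gLu]\big)^2\le\E\|\nabla g\|^2\cdot\E\|\nabla u\|^2
\le\frac{1+\lambda\|A\|_\op}{\lambda+t}\,\E\|\nabla g\|^2\cdot\E(Lu)^2 .
\]
The functions $Lu$ are dense among the mean-zero functions in $L^2(\nu)$
(Appendix~\ref{sec:deferred}). Letting $Lu\to g-\E g$, we conclude that
$\lambda\ge(\lambda+t)/(1+\lambda\|A\|_\op)$. This is
$\lambda^2\|A\|_\op\ge t$.
\end{proof}

\begin{lem}\label{lem:third}
Let $f$ be $1$-Lipschitz, let $v$ be a unit vector, and let
$H_v=\E[(v^\top y)\,yy^\top]$. Then
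\[
\|\E[yf]\|^2\le t^{-1/2}\|A\|_\op^{3/2}
\qquad\text{and}\qquad
\|H_v\|_F^2\le4t^{-1/2}\|A\|_\op^{5/2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:CS} and Lemma~\ref{lem:lich},
$\|\E[yg]\|^2\le t^{-1/2}\|A\|_\op^{3/2}\,\E\|\nabla g\|^2$. Taking $g=f$ gives
the first bound. For the second, take $g=y^\top H_vy$. Then
$v^\top\E[yg]=\|H_v\|_F^2$ and
$\E\|\nabla g\|^2=4\tr(H_vAH_v)\le4\|A\|_\op\|H_v\|_F^2$.
\end{proof}

\section{Bounding the drift of $\tr A^q$}

In this section, $p$ is a compactly supported log-concave density, and $\nabla$
and $\Delta$ act on $\theta$. The \emph{drift} of a function $F(t,\theta)$ is
\[
\D F=\partial_tF+a^\top\nabla F+\tfrac12\Delta F .
\]
The ordinary chain rule gives
\begin{equation}\label{eq:chain}
\D\,h(F_1,\dots,F_k)=\sum_i\partial_ih\cdot\D F_i
+\frac12\sum_{i,j}\partial_i\partial_jh\cdot\nabla F_i^\top\nabla F_j .
\end{equation}
In particular, $\D h(F)\le h'(F)\,\D F$ for a smooth concave function $h$ of
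one variable.

\begin{lem}[Properties of the tilts]\label{lem:tilt}
Let $y=x-a$.
\begin{enumerate}
\item[(i)] For $t>0$, the conditional density of $X$ given $\theta_t$ is
$p_{t,\theta_t}$.
\item[(ii)] If $F$ is smooth with bounded first and second derivatives, then
$\E F(t,\theta_t)$ is continuous for $t\ge0$, and
$\frac d{dt}\E F(t,\theta_t)=\E(\D F)(t,\theta_t)$ for $t>0$.
\item[(iii)] For continuous $g$, the function $\av g$ and each of its
derivatives is bounded. Moreover, $\nabla\av g=\av{yg}$ and $\D\av g=0$.
\item[(iv)] $\partial A/\partial\theta_k=\av{y_k\,yy^\top}$ and $\D A=-A^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The joint density of $(X,\theta_t)$ is proportional to
$p(x)e^{-\|\theta-tx\|^2/(2t)}$. As a function of $x$, this is proportional to
$p_{t,\theta}$.

(ii) Differentiating $\E F(t,tX+\sqrt tG)$ gives
$\E[\partial_tF+X^\top\nabla F+G^\top\nabla F/(2\sqrt t)]$. By (i), we may
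replace $X$ by $a$ in the second term. By Gaussian integration by parts, the
third term is $\frac12\E\Delta F$.

(iii) Let $w_g=\int g(x)e^{\theta^\top x-t\|x\|^2/2}p(x)\,dx$, so that
$\av g=w_g/w_1$ and $a=\nabla w_1/w_1$. Differentiating the quotient gives
$\nabla\av g=\av{yg}$. More generally, every derivative of $\av g$ is a
polynomial in averages of continuous functions, and these are bounded because
the support is compact. Both $w_g$ and $w_1$ are annihilated by
$\partial_t+\frac12\Delta$, so
$w_1\D\av g=(\partial_t+\frac12\Delta)(w_1\av g)=0$.

(iv) In $A=\av{yy^\top}$, differentiating the two factors $y$ contributes
nothing because $\av y=0$. This gives the first identity. For the second, write
$A=\av{xx^\top}-aa^\top$. By (iii) and \eqref{eq:chain},
$\D A_{ij}=-\nabla a_i^\top\nabla a_j=-(A^2)_{ij}$.
\end{proof}

\begin{lem}\label{lem:drift}
Let $q\ge5\log(n+1)$ be an integer, and let $N=(1+\tr A^q)^{1/q}$. For all
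$t>0$ and $\theta\in\R^n$,
\[
\D\tr A^q\le3q(q-1)\,t^{-1/2}N^{q+1/2}
\qquad\text{and}\qquad
\D N\le3(q-1)\,t^{-1/2}N^{3/2}.
\]
\end{lem}

\begin{proof}
Fix $(t,\theta)$ and use orthonormal coordinates in which $A$ is diagonal at
this point, with entries $\alpha_i\ge0$. Let $H_k=\av{y_k\,yy^\top}$. By
\eqref{eq:chain} and Lemma~\ref{lem:tilt}(iv),
\[
\D\tr A^q=-q\tr A^{q+1}
+\frac q2\sum_{r=0}^{q-2}\sum_{i,j,k}\alpha_i^r\alpha_j^{q-2-r}(H_k)_{ij}^2 .
\]
Drop the first term. In the second, use
$(q-2)\alpha_i^r\alpha_j^{q-2-r}\le r\alpha_i^{q-2}+(q-2-r)\alpha_j^{q-2}$ and
the symmetry of $(H_k)_{ij}$ in $i,j,k$. Together with Lemma~\ref{lem:third}
for $\nu=p_{t,\theta}$, this gives
\[
\D\tr A^q\le\frac{q(q-1)}2\sum_i\alpha_i^{q-2}\|H_i\|_F^2
\le2q(q-1)\,t^{-1/2}\|A\|_\op^{5/2}\tr A^{q-2}.
\]
Now $\|A\|_\op\le N$, and by H\"older's inequality
$\tr A^{q-2}\le n^{2/q}N^{q-2}\le\frac32N^{q-2}$. This proves the first bound.
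The second follows because $z\mapsto(1+z)^{1/q}$ is concave, so
$\D N\le q^{-1}N^{1-q}\,\D\tr A^q$.
\end{proof}

\section{Bounds for KLS and thin shell}

\begin{lem}\label{lem:conc}
Let $p$ be a compactly supported log-concave density with covariance at most
$I$. For any $1$-Lipschitz $f$ and any $0<\eps\le1/5$,
\begin{equation}\label{eq:conc}
\E_p|f-\E_pf|\le\frac5\eps\sqrt{\log(n+1)}+\sqrt{2\eps\var_pf}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\E_pf=0$. Let $q=\lceil\eps^{-1}\log(n+1)\rceil$, let $N$ be as
in Lemma~\ref{lem:drift}, and define
\[
\Phi=N+\av f^2\ge1,\qquad\Psi=1-\Phi^{-1/2}\in[0,1].
\]
By \eqref{eq:chain}, Lemma~\ref{lem:tilt}(iii) and Lemma~\ref{lem:third}, we
have $\D\big(\av f^2\big)=\|\av{yf}\|^2\le t^{-1/2}N^{3/2}$. Adding the bound
on $\D N$ from Lemma~\ref{lem:drift} gives $\D\Phi\le3qt^{-1/2}\Phi^{3/2}$.
Since $z\mapsto1-z^{-1/2}$ is concave,
\[
\D\Psi\le\tfrac12\Phi^{-3/2}\,\D\Phi\le\frac{3q}{2\sqrt t}
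\qquad\text{for all }t>0\text{ and }\theta\in\R^n .
\]
The derivatives of $\Psi$ are bounded, by Lemma~\ref{lem:tilt}(iii) and because
$N,\Phi\ge1$. Also $\Phi(0,0)\le(n+1)^{1/q}\le e^\eps$, so
$\Psi(0,0)\le\eps/2$. Integrating Lemma~\ref{lem:tilt}(ii) up to
$T=(\eps/(6q))^2$, we get
\[
\E\Psi(T,\theta_T)\le\frac\eps2+3q\sqrt T=\eps .
\]
By Markov's inequality, the event
$B=\{\Phi(T,\theta_T)\ge4\}=\{\Psi(T,\theta_T)\ge1/2\}$ has probability at most
$2\eps$.

Outside $B$, we have $\|A\|_\op\le4$ and $\av f^2\le3$ at the point
$(T,\theta_T)$. There, Lemma~\ref{lem:lich} gives
\[
\av{f^2}=\var_{p_{T,\theta_T}}f+\av f^2\le\frac2{\sqrt T}+3
\le\frac{13q}\eps\le\frac{25\log(n+1)}{\eps^2}.
\]
By Lemma~\ref{lem:tilt}(i), $\av{f^2}=\E[f(X)^2\mid\theta_T]$. Hence
Cauchy--Schwarz yields
\[
\E|f(X)|\le\sqrt{\E\big[\av{f^2}1_{B^c}\big]}+\sqrt{\P(B)\,\E f(X)^2}
\le\frac5\eps\sqrt{\log(n+1)}+\sqrt{2\eps\var_pf}.\qedhere
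\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\sim p$ be isotropic and log-concave, and let $\beta_R=\P(\|X\|\le R)$.
Conditioned on $\|X\|\le R$, the vector $\sqrt{\beta_R}\,X$ is log-concave and
compactly supported, with covariance at most
$\E[XX^\top1_{\|X\|\le R}]\preceq I$. Apply Lemma~\ref{lem:conc} to it and let
$R\to\infty$. By dominated convergence, \eqref{eq:conc} holds for $p$.

Lemma~\ref{lem:cheeger} gives $\var_pf\le4\psi_p^2$ for every $1$-Lipschitz
$f$. So Lemma~\ref{lem:milman} and \eqref{eq:conc} show that
\[
\psi_p\le\frac{5C_0}\eps\sqrt{\log(n+1)}+2C_0\sqrt{2\eps}\;\psi_p .
\]
For $\eps=1/(32C_0^2)$, the last term is $\psi_p/2$. As $\psi_p$ is finite, we
obtain $\psi_p\le320\,C_0^3\sqrt{\log(n+1)}$. Finally, Lemma~\ref{lem:cheeger}
with $g=\|x\|^2$ gives $n\sigma_p^2\le16n\psi_p^2$, that is,
$\sigma_p\le4\psi_p$.
\end{proof}

\appendix

\section{Discussion of the covariance estimate}\label{sec:cov}

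This appendix is not used above. We show that Lemma~\ref{lem:drift} also
recovers the estimate for which stochastic calculus is used in
\cite{K23,KLnotes}. For $p$ as in Lemma~\ref{lem:conc} and a small universal
$c>0$,
\[
\E\|A_T\|_\op\lesssim1\qquad\text{for }0<T\le c/\log^2(n+1).
\]
Let $q=\lfloor1/(100\sqrt T)\rfloor$, which is at least $5\log(n+1)$ for small
$c$. Put $Z=1+\tr A^q$, $K=4^q$ and $W=Z/(Z+K)$. By concavity and
Lemma~\ref{lem:drift},
\[
\D W\le3q^2t^{-1/2}\,W\cdot\frac{Z^{1/(2q)}}{1+Z/K}\le6q^2t^{-1/2}\,W,
\]
where we used $(Z/K)^{1/(2q)}\le1+Z/K$. Lemma~\ref{lem:tilt}(ii) and
Gr\"onwall's inequality give
\[
\P(\|A_T\|_\op\ge4)\le2\,\E W(T,\theta_T)
\le2(n+1)4^{-q}e^{12q^2\sqrt T}\le2e^{-q}.
\]
Lemma~\ref{lem:lich} for linear functions shows that $\|A_T\|_\op\le1/T$.
Hence $\E\|A_T\|_\op\le4+2e^{-q}/T\lesssim1$.

\section{Deferred calculations}\label{sec:deferred}

We prove the two standard facts used in Lemma~\ref{lem:lich}.

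\paragraph{Smoothing.}
Let $\nu_\delta$ be the convolution of $\nu$ with $N(0,\delta I)$. It is smooth
and positive, and has covariance $A+\delta I$. Let $t_\delta=t/(1+\delta t)$.
The function
\[
t\|z\|^2+\frac{\|x-z\|^2}{\delta}-t_\delta\|x\|^2
=\frac{\|(1+\delta t)z-x\|^2}{\delta(1+\delta t)}
\]
is convex in $(x,z)$, so $\nu_\delta$ is $t_\delta$-strongly log-concave by
Pr\'ekopa's theorem. As $\delta\to0$, we have $\nu_\delta\to\nu$ in $L^1$, and
each moment of $\nu_\delta$ stays bounded. Thus both sides of the inequality in
Lemma~\ref{lem:lich} converge.

\paragraph{Density of the range of $L$ \cite{CFM}.}
Each $Lu$ has mean zero, so it suffices to show that any $h\in L^2(\nu)$
orthogonal to all $Lu$ is constant. Such an $h$ solves
$\operatorname{div}(e^{-V}\nabla h)=0$ in distributions, and is therefore
smooth. For $\chi\in C_c^\infty(\R^n)$,
\[
\E\|\nabla(\chi h)\|^2
=\E[\nabla(\chi^2h)^\top\nabla h]+\E[h^2\|\nabla\chi\|^2]
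=\E[h^2\|\nabla\chi\|^2].
\]
Take $\chi=1$ on the ball of radius $R$, with $\|\nabla\chi\|\le1/R$
everywhere. Letting $R\to\infty$ gives $\nabla h=0$.

\end{document}
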